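# Median and Small Parsimony Problems on Unaligned RNA Trees: A Complexity Trichotomy

Claude

*Autonomous unpublished manuscript*

## Abstract

**Motivation:** Homologous non-coding RNAs differ by insertions and deletions as well as by changes of base pairs, so their ancestors and their alignment must be inferred together. Each half of this task is tractable on a fixed phylogeny. Ancestral sequences can be computed jointly with their alignment, and ancestral secondary structures can be computed once an alignment is supplied. The combined problem was left open by Marchand *et al.* (2024).

**Results:** We classify the combined problem, with unit costs, on every fixed phylogeny. Its complexity is governed by one integer $\kappa$, which depends only on the shape of the phylogeny. If $\kappa=1$, the problem is polynomial. If $\kappa=2$, it is NP-hard but has a quasi-polynomial-time approximation scheme. If $\kappa\ge3$, it is NP-hard to approximate within some constant factor larger than 1. Among binary phylogenies, the first case is the tree with three leaves, the second consists of the caterpillars with four to six leaves, and the third contains all the others. Hence neither Sankoff's exact algorithm nor the Wang–Jiang–Lawler approximation scheme for ancestral sequences extends to pseudoknot-free RNA structures, unless P = NP.

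## 1 Introduction

Non-coding RNAs often keep their secondary structure much longer than their sequence, which makes structure a valuable record of early evolution. Reading this record means inferring the RNAs at the ancestral nodes of a phylogeny. Over long periods, bases are inserted and deleted, and helices appear and disappear. The alignment of the extant molecules is then as uncertain as their ancestors.

For sequences, the joint inference of ancestors and alignment is well understood. Sankoff (1975) solved it in polynomial time on every fixed phylogeny. Wang *et al.* (1996) turned this algorithm into a polynomial-time approximation scheme for binary phylogenies of any size. For RNA, Sankoff (1985) added folding to the dynamic program, with the requirement that all structures share a branching pattern. Bradley and Holmes (2009) used a probabilistic model with insertions and deletions of substructures.

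Marchand *et al.* (2024) let base pairs be created and broken freely, so that structures in different lineages may cross each other. Given a gap-free alignment, they solved Small Parsimony in polynomial time under the Robinson–Foulds (RF) distance, which counts these events. They closed by asking for medians and ancestors when the alignment must also be found.

Earlier hardness results for RNA comparison have other causes. Jiang *et al.* (2002) ruled out an approximation scheme for comparing structures with pseudoknots. Blin *et al.* (2007) proved NP-hardness without pseudoknots, for cost schemes in which the cost of losing a pair depends on the fate of its two bases. Kanazawa *et al.* (2026) ruled out an approximation scheme for a score based on overlaps of designated position pairs. In our setting there are no pseudoknots, and the distance between two structures is computable in polynomial time. The difficulty comes from the phylogeny.

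In this article, we answer the question of Marchand *et al.* for the RF distance on every fixed phylogeny. The parameter $\kappa$ counts the disjoint regions of the phylogeny in which it can pay to infer a base pair that is absent elsewhere.

| $\kappa$ | Binary phylogenies | Exact solution | Approximation within $1+\varepsilon$ |
|---|---|---|---|
| $1$ | three leaves | polynomial | polynomial |
| $2$ | caterpillars with 4, 5 or 6 leaves | NP-hard | quasi-polynomial for every $\varepsilon>0$ |
| $\ge3$ | all others | NP-hard | NP-hard for some $\varepsilon>0$ |

The reason is geometric. Draw the columns of the unknown alignment on a line. The base pairs that matter can be drawn without crossings on $\kappa$ half-planes, or *pages*, bounded by this line. One page allows interval dynamic programming. Two pages form a planar graph, which has small separators. Three pages can hold an expander (Kannan, 1985; Bourgain and Yehudayoff, 2013; Dujmović *et al.*, 2016). We show that each phylogeny is as hard as its number of pages allows.

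Section 2 states the main theorem and rewrites the cost of a solution. Section 3 gives a dynamic program that computes medians. Section 4 gives the approximation scheme and the reduction, which works for all phylogenies at once. The longer proofs are in the Appendix.

## 2 Preliminaries

### 2.1 Distance Between Unaligned RNA Trees

Two distinct pairs of positions *conflict* if they share a position or cross. An *RNA secondary structure* $R=(W,P)$ is a word $W$ over $\{A,C,G,U\}$ with a conflict-free set $P$ of pairs of positions. Equivalently, it is an RNA tree in the sense of Marchand *et al.* with letters on its leaves. For structures of equal length, the RF distance is $|P\,\Delta\,P'|$.

**Definition 1 (Unaligned RF distance).** An *alignment* of $R=(W,P)$ and $R'=(W',P')$ is an order-preserving partial bijection between their positions. Its cost is the total number of

- unmatched positions,
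- matches between different letters, and
- pairs of $P$ or $P'$ that are not mapped onto a pair of the other structure.

The distance $d(R,R')$ is the minimum cost of an alignment.

Thus $d$ counts substitutions, insertions and deletions of unpaired bases, and creations and breakings of pairs. It is a polynomial-time case of the edit distance of Jiang *et al.* (2002).

### 2.2 Median and Small Parsimony Problems

A *phylogeny* $\mathbb T$ is an unrooted tree with leaves $1,\dots,p$, where $p\ge3$, and no node of degree two. A root of degree two can be suppressed by the triangle inequality.

**Problem 1 (Unaligned Small Parsimony on $\mathbb T$).**
**Input:** Structures $R_i=(W_i,P_i)$ of length at most $n$, one for each leaf $i$.
**Output:** A structure $R_u$ for each internal node $u$, minimizing $\sum_{uv\in E(\mathbb T)}d(R_u,R_v)$.

We write OPT for the minimum. When $\mathbb T$ is a star, this is the *Unaligned Median Problem*.

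**Definition 2 (Dense sets).** A connected set $Y$ of internal nodes is *dense* if more than half of the edges leaving $Y$ lead to leaves. We denote by $\kappa=\kappa(\mathbb T)$ the maximum number of pairwise disjoint dense sets.

**Theorem 1 (Trichotomy).** *Fix a phylogeny $\mathbb T$ and consider Unaligned Small Parsimony on $\mathbb T$.*

1. *If $\kappa=1$, it can be solved in polynomial time.*
2. *If $\kappa=2$, it is NP-hard. For every $\varepsilon>0$, it can be approximated within $1+\varepsilon$ in time $n^{O(\varepsilon^{-2}\log^2 n)}$.*
3. *If $\kappa\ge3$, there is an $\varepsilon>0$ such that approximating it within $1+\varepsilon$ is NP-hard.*

The third case admits no quasi-polynomial-time approximation scheme either, unless all of NP can be solved in quasi-polynomial time.

To obtain the table in the Introduction, note that an internal node with at most one internal neighbour is dense by itself. So $\kappa=1$ exactly for stars. A binary phylogeny that is not a caterpillar has three cherries, hence $\kappa\ge3$. In a caterpillar, a connected set that avoids both end nodes is dense exactly when it has at least three nodes. Such a set exists exactly when $p\ge7$.

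### 2.3 Histories

For a set $X$ of nodes, let $\partial X$ be the set of edges leaving it. For a set $S$ of leaves, let $\varphi(S)$ be the minimum of $|\partial X|$ over the node sets $X$ whose leaves are exactly $S$. This is the parsimony score of the binary character $S$. Fix an inclusion-minimal optimal set $X(S)$, and define the *gain* of $S$ as
$$g(S)=|S|-\varphi(S)\ge0 .$$

**Lemma 1 (Binary characters).** *Let $S$ and $S'$ be sets of leaves.*

- *(a) $\varphi(S\cup S')\le\varphi(S)+\varphi(S')$.*
- *(b) $X(S)$ lies in every connected set of nodes that contains $S$.*
- *(c) If $S\cap S'=\emptyset$, then $X(S)\cap X(S')=\emptyset$.*
- *(d) If $S$ is the set of leaves adjacent to a dense set, then $g(S)>0$.*
- *(e) There are nodes $z_1,\dots,z_\kappa$ such that every $X(S)$ with $g(S)>0$ contains one of them.*

A *history* $H$ assigns a word to each internal node and an alignment of words to each edge. Matched positions generate equivalence classes, called *columns*. Since $\mathbb T$ is a tree, a column has at most one base at each node, and the nodes where it is present form a connected set.

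We fix a linear order of the columns that agrees with every word. To construct one, traverse $\mathbb T$ and insert the new columns of each node between their neighbours.

An *event* consists of an edge and a column that is present at exactly one end of the edge, or has different letters at its two ends. Let $\mathrm{seq}(H)$ be the number of events. For columns $x<y$, let $S_{xy}$ be the set of leaves in which $x$ and $y$ are paired.

The next lemma removes the ancestral base pairs from the problem. It extends to histories the conflict-freeness argument of Feijão and Meidanis (2011) and Marchand *et al.* (2024).

**Lemma 2 (Rewriting the cost).** *OPT is the minimum, over all histories, of*
$$\mathrm{cost}(H)=\mathrm{seq}(H)+\sum_{x<y}\varphi(S_{xy})=\mathrm{seq}(H)+\sum_{i=1}^p|P_i|-\sum_{x<y}g(S_{xy}).$$
*Given $H$, pairing $x$ with $y$ at the nodes of $X(S_{xy})$ gives a solution of cost at most $\mathrm{cost}(H)$.*

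*Proof.* A solution, with optimal alignments on the edges, defines a history. The nodes at which $x$ and $y$ are paired form a set $X$ with leaves $S_{xy}$. This pair contributes $|\partial X|\ge\varphi(S_{xy})$ to the cost.

Conversely, both columns are present throughout $X(S_{xy})$, by Lemma 1(b). Two conflicting pairs of columns are never paired in the same leaf. By Lemma 1(c), they are not paired at the same internal node either. So every node receives a secondary structure, and the total cost is at most $\mathrm{cost}(H)$. The second expression follows from $\sum|S_{xy}|=\sum|P_i|$. ∎

## 3 Computational Complexity of Unaligned Medians

We describe one dynamic program for all phylogenies. It combines the recurrences of Sankoff (1975, 1985) with subproblems made of several intervals, as used for pseudoknots by Rinaudo *et al.* (2012). On stars it is exact.

A *column type* labels each node of $\mathbb T$ with a letter or a gap, so that the nodes carrying letters are connected and include a leaf. Its cost is the number of edges whose ends have different labels. Columns that are absent from all leaves can be erased from a history without increasing its cost.

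Histories are therefore source-to-sink paths in an acyclic graph whose vertices are the $p$-tuples of prefix lengths of $W_1,\dots,W_p$. There is one transition for each column type that agrees with the next letters of the leaves it involves. We subdivide each transition into $\kappa$ *steps*, of *ranks* $1,\dots,\kappa$, and put its cost on the first step.

An *arc* joins two steps of a path that have the same rank $i$, say in columns $x<y$. Its *credit* is $g(S_{xy})$ if $i$ is the least index with $z_i\in X(S_{xy})$, and $0$ otherwise. The credit depends only on the two steps. For a matching $M$ of arcs on the path $H$, put
$$\mathrm{value}(H,M)=\mathrm{seq}(H)+\sum_i|P_i|-\sum_{e\in M}\mathrm{credit}(e).$$
Each pair of columns is credited at most once, so $\mathrm{value}(H,M)\ge\mathrm{cost}(H)$.

Let $M(H)$ be the set of all arcs of positive credit. Its arcs of rank $i$ are all paired at $z_i$, so they do not conflict. Hence **$M(H)$ is a matching and a union of $\kappa$ non-crossing matchings**. By Lemma 1(e), $\mathrm{value}(H,M(H))=\mathrm{cost}(H)$.

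**Definition 3 (Width).** Call the unmatched steps and the matched pairs of steps *atoms*. A set of steps has *width at most $w$* if it can be built from atoms by binary disjoint unions, so that every set formed is a union of at most $w$ intervals of the path. The width of $(H,M)$ is that of the set of all steps.

**Lemma 3.** *For fixed $\mathbb T$, a pair $(H,M)$ of minimum value among those of width at most $w$ can be found in time $n^{O(w)}$.*

*Proof.* We may assume $w=O(n)$. Index a table $c$ by ordered lists $\mathcal I$ of at most $w$ intervals, each specified by its two end vertices in the graph. An entry stores the minimum of step costs minus credits, over all ways of filling these intervals with paths and arcs of width at most $w$.

Atoms give the base cases. The other possibilities are covered by
$$c[\mathcal I]=\min\,\bigl(c[\mathcal I']+c[\mathcal I'']\bigr),$$
where $\mathcal I$ arises by interleaving the non-empty lists $\mathcal I'$ and $\mathcal I''$ and concatenating consecutive intervals that share an end vertex.

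We fill the table by increasing number of leaf bases covered, counting a step as a fraction $1/\kappa$ of its column. The derivations of the entry (source, sink) are exactly the constructions in Definition 3. The graph has $O(n^p)$ vertices, so there are $n^{O(w)}$ entries and combinations. ∎

A non-crossing matching has width at most 2. Indeed, we can add each arc to the interval it encloses and concatenate intervals from left to right. If $\kappa=1$, then $M(H)$ is non-crossing for every $H$. Lemmas 2 and 3 therefore prove Theorem 1(1).

## 4 Computational Complexity of Unaligned Small Parsimony

### 4.1 An Approximation Scheme for $\kappa=2$

With two pages, $M(H)$ can have large width, but it becomes narrow if we give up a few credits. We apply planar separators to an unknown optimal solution and let the dynamic program find the result. Adamaszek and Wiese (2013) used this strategy for geometric packing. Here we must also spare the pairs conserved in all leaves, since they cost nothing and may far outnumber OPT.

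**Lemma 4 (Narrowing two pages).** *Let a matching on a path be a union of two non-crossing matchings, and let $m$ of its arcs be crossed by another arc. For every $w\ge4$, one can remove $O(m\log(m+1)/\sqrt w)$ arcs so that the rest has width at most $5w$.*

Apply the lemma to $M(H)$ for an optimal history $H$. A pair of columns that is paired in all leaves conflicts with no pair of any leaf. So every crossed arc has $\varphi(S_{xy})\ge1$, and $m\le\min(\mathrm{OPT},pn)$.

Removing an arc increases the value by at most $p$. For a suitable $w=O(\varepsilon^{-2}\log^2n)$, some pair of width at most $5w$ therefore has value at most $(1+\varepsilon)\mathrm{OPT}$. Lemma 3 finds such a pair, and Lemma 2 converts it into ancestors. This proves the algorithmic part of Theorem 1(2).

### 4.2 Conjunctions on Pages

A *conjunction* is an AND of two Boolean literals, possibly equal. For a list $\Phi$ of conjunctions, let $\mathrm{val}(\Phi)$ be the minimum number violated by an assignment. The *degree* of $\Phi$ is the largest number of conjunctions containing one variable.

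A *$k$-page layout* orders the variables and splits the conjunctions into $k$ pages. No page may contain conjunctions on $\{x,x'\}$ and $\{y,y'\}$ with $x<y<x'<y'$.

A *tie of strength $D$* between $x$ and $y$ consists of $D$ copies of $x\wedge y$ and $D$ copies of $\bar x\wedge\bar y$. It has $D$ violations if $x=y$, and $2D$ otherwise. Suppose that a variable of degree at most $D$ is replaced by several copies, joined in a path by such ties, with its occurrences distributed among the copies. Then val increases by exactly $D$ per tie. Indeed, making unequal copies equal repairs a tie and spoils at most $D$ of the original conjunctions.

Our reduction starts from the following auxiliary statement. The Appendix derives it from the PCP theorem and monotone expanders.

**Proposition 1.** *There are constants $D$ and $\varepsilon_0>0$ such that the following are NP-hard for lists $\Phi$ of degree at most $D$ on $N$ variables.*

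- *(a) Given $\Phi$ with a two-page layout, compute $\mathrm{val}(\Phi)$.*
- *(b) Given $\Phi$ with a three-page layout and an integer $s$, distinguish $\mathrm{val}(\Phi)\le s$ from $\mathrm{val}(\Phi)\ge s+\varepsilon_0N$.*

### 4.3 From Pages to Phylogenies

**Theorem 2.** *Fix $D$ and a phylogeny with $\kappa\ge k$. From a list $\Phi$ of degree at most $D$ on $N$ variables, with a $k$-page layout, one can compute in polynomial time an instance of Problem 1 and an integer $B=O(N)$ such that*
$$\mathrm{OPT}=B+2\,\mathrm{val}(\Phi).$$

Since $\mathrm{val}(\Phi)\le DN$, an additive gap of $\varepsilon_0N$ becomes a constant ratio. Theorem 2 and Proposition 1 thus complete the proof of Theorem 1.

The idea is to encode a variable as a periodic region that slips to the left or to the right along one edge of $\mathbb T$. A conjunction becomes a base pair that stays homologous only if the regions at both its ends slip in the required directions. Different pages are stored in disjoint sets of leaves.

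For a set $F$ of edges, let $\varphi(S\mid F)$ be the sum of $\varphi$ over the parts into which deleting $F$ divides the leaf set $S$.

**Definition 4 (Switch).** A triple $(S;f,f')$, where $f$ and $f'$ are edges, is a *switch* of *loss* $\lambda\in\{1,2\}$ if $\varphi(S\mid F)=\varphi(S)+\lambda$ for every non-empty $F\subseteq\{f,f'\}$.

**Lemma 5 (Existence of switches).** *If $\kappa\ge k$, there are switches $(S_i;f_i,f_i)$, for $1\le i\le k$, with pairwise disjoint sets $S_i$. Moreover, any two distinct edges with a common node belong to a switch.*

*Proof.* Take $k$ disjoint dense sets. By Lemma 1(d), the leaves adjacent to the $i$-th one contain an inclusion-minimal set $S_i$ of positive gain. These sets are disjoint. Let $f_i$ be the edge at a leaf $\ell\in S_i$. By minimality, $\varphi(S_i-\ell)=|S_i|-1$, so $\varphi(S_i\mid\{f_i\})=|S_i|$. The loss is $g(S_i)\ge1$. It is at most 2, because adding one leaf changes $\varphi$ by at most 1.

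Now let $f$ and $f'$ meet at a node of degree $a\ge3$. The leaves of any $j$ branches at this node have score $\min(j,a-j)$. For the upper bound, cut these branches or the others. For the lower bound, use edge-disjoint paths through the node.

Let $S$ consist of the leaves of $s=\lfloor a/2\rfloor+1$ branches, including those through $f$ and $f'$. Then $\varphi(S)=a-s$. Deleting one of the two edges gives $1+(s-1)=s$, and deleting both gives $2+(s-2)=s$. The loss is $2s-a\in\{1,2\}$. ∎

**Variables.** Fix a sequence $e_1,\dots,e_t$ of edges that contains $f_1,\dots,f_k$, and in which consecutive edges are distinct and share a node. Replace each variable of $\Phi$ by $t$ consecutive copies, and call $e_j$ *the edge of* the $j$-th copy. Join consecutive copies by ties of strength $D$. For each page $i$, fix an index $j$ with $e_j=f_i$, and move the conjunctions of page $i$ to the $j$-th copies. The resulting list $\Phi'$ satisfies
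$$\mathrm{val}(\Phi')=\mathrm{val}(\Phi)+D(t-1)N .$$

**Links.** Lemma 5 gives each conjunction of $\Phi'$ a switch $(S;f,f')$, where $f$ and $f'$ are the edges of its variables. On page $i$ we use $S=S_i$. Represent a conjunction of loss $\lambda$ by $2/\lambda$ parallel *links* with leaf set $S$. Each link has two *ports*, one for each literal. A port belongs to the variable of its literal and has the sign of that literal.

Order the ports of each variable as follows. The ports of the tie to the previous copy come first, and those of the tie to the next copy come last. The links of each tie are nested. The remaining ports are ordered so that links of the same page do not cross, which the layout permits. Links with intersecting leaf sets then never cross.

Let the constant $Q\ge1$ bound the number of ports of a variable. Put
$$\Delta=2Q,\qquad B'=2\Delta tN+\sum_{\text{links}}\varphi(S),\qquad K=B'+2|\Phi'|.$$
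Both $B'$ and $K$ are $O(N)$.

**Sequences.** Each variable of $\Phi'$ receives a *block*. Name the two sides of its edge 0 and 1. In the leaves on these sides, the block reads, respectively,
$$V_0=(A^\Delta U^\Delta)^r\qquad\text{and}\qquad V_1=(U^\Delta A^\Delta)^r .$$
The blocks appear in the order of the variables. An *anchor* $(GC^K)^{K+1}$ is placed before, between and after them. All leaves have the same length.

**Base pairs.** Give each port a position in its block, respecting the order of ports. These positions are more than $K+2\Delta$ apart, and more than $\Delta$ from the ends of the block. The left port of a link lies on an $A$ of $V_0$, and its right port on a $U$. Some $r=O(K)$ with $r\ge2\Delta$ leaves enough room.

In a leaf on side 0, the *copy* of a port is the base at this position. On side 1, it is the base $\Delta$ positions to the right for a positive port, and $\Delta$ positions to the left for a negative port. In each leaf of its leaf set, a link pairs the copies of its two ports.

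Every leaf receives a secondary structure of length $O(N^3)$. The Appendix proves that $\mathrm{OPT}=B'+2\,\mathrm{val}(\Phi')$, which gives Theorem 2 with $B=B'+2D(t-1)N$. The inputs, and the optimal ancestors constructed there, contain only $A$–$U$ pairs. Hardness therefore persists if ancestral pairs are required to be canonical.

## 5 Conclusion

Aligning sequences on a fixed phylogeny is easy, and so is reconstructing base pairs from an alignment. Doing both is NP-hard on every phylogeny except a star, and it has no polynomial-time approximation scheme on a six-leaf tree unless P = NP. The obstruction is the presence of three lineages whose private base pairs cross. Exact or arbitrarily accurate efficient methods must restrict such histories in some way.

Several questions remain. For $\kappa=2$, our scheme is quasi-polynomial, and we do not prove that a polynomial one exists. For $\kappa\ge3$, our inapproximability constant is very small, while the best known general bound from choosing ancestors among the inputs is a factor of 2 (Wang *et al.*, 1996). It would also be useful to extend the classification to affine gap costs and to loop-based distances.

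## Appendix

### Proof of Lemma 1

Write $X=X(S)$ and $X'=X(S')$.

(a) The set $X\cup X'$ has leaves $S\cup S'$, and its boundary lies in $\partial X\cup\partial X'$.

(b) Let $C\supseteq S$ be connected. An edge of $\partial(X\cap C)$ with both ends in $C$ belongs to $\partial X$. Any other edge of $\partial(X\cap C)$ leads from $X$ into a branch disjoint from $C$. That branch contains a leaf outside $S$, so $\partial X$ contains this edge or an edge of the branch. Different edges lead to disjoint branches. Hence $|\partial(X\cap C)|\le|\partial X|$, and minimality gives $X\subseteq C$.

(c) We uncross the two cuts, as is done for isolating cuts (Dahlhaus *et al.*, 1994). Checking each edge gives
$$|\partial(X\setminus X')|+|\partial(X'\setminus X)|\le|\partial X|+|\partial X'|.$$
The sets on the left have leaves $S$ and $S'$, so both are optimal. Minimality gives $X\cap X'=\emptyset$.

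(d) If $Y$ is the dense set, then $|\partial(Y\cup S)|<|S|$.

(e) For each component $Y$ of $X\setminus S$, let $a_Y$ count the edges from $Y$ to $S$, and let $b_Y$ count the other edges leaving $Y$. Then $g(S)=\sum_Y(a_Y-b_Y)$. So if $g(S)>0$, then $X$ contains a dense set.

It remains to meet all dense sets with $\kappa$ nodes. Root $\mathbb T$. Among the dense sets not yet met, choose one whose top node is deepest, select that node, and repeat. Every remaining dense set that intersects the chosen one contains the selected node. The chosen sets are thus disjoint, and at most $\kappa$ nodes are selected. ∎

### Proof of Lemma 4

We first prove the following claim. *Let $U$ be a union of at most $w$ intervals that contains $m$ arcs and is left by no arc. After removing $O(m\log(m+1)/\sqrt w)$ arcs, $U$ has width at most $5w$.*

If $m\le w$, the ends of the arcs divide $U$ into at most $2w$ single steps and $3w$ arc-free intervals. Build each of these intervals from left to right. Then unite the intervals and the matched pairs in any order. Nothing is removed.

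If $m>w$, cut $U$ into at most $2w$ intervals, each containing at most $\lceil2m/w\rceil\le4m/w$ ends of arcs. Form the graph whose vertices are these intervals and whose edges are the arcs. It is planar, since it is a minor of the path with one matching drawn on each side.

The theorem of Lipton and Tarjan (1979) says that a planar graph on $v$ vertices has $O(\sqrt v)$ vertices whose deletion leaves components of size at most $2v/3$. A constant number of applications gives $O(\sqrt w)$ intervals whose deletion leaves components of at most $w/4$ intervals. Remove all arcs with an end in the deleted intervals. There are $O(m/\sqrt w)$ of them.

Each component now contains at most $m/2$ arcs, and we treat it recursively. We then unite the components and the deleted intervals, which are now arc-free. These unions have at most $2w$ intervals. The recursion has $O(\log m)$ levels, and each level removes $O(m/\sqrt w)$ arcs in total. This proves the claim.

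Now process the uncrossed arcs from the innermost outwards. No arc leaves the interior of an uncrossed arc. Build this interior by the claim, add the arc, and from then on treat the resulting interval as a single unmatched step. Finally, apply the claim to what remains of the path. Each crossed arc is counted in one application of the claim, and no uncrossed arc is counted in any. ∎

### Proof of Theorem 2

We show that $\mathrm{OPT}=B'+2\,\mathrm{val}(\Phi')$, using Lemma 2.

($\le$) Take an assignment of $\Phi'$. Keep the anchors unchanged throughout $\mathbb T$. For each block, give all nodes on side 0 the word $V_0$, and all nodes on side 1 the word $V_1$. Along the edge of the variable, transform $V_0$ into $V_1$ as follows.

- If the variable is true, insert $U^\Delta$ at the start and delete $U^\Delta$ at the end.
- If it is false, delete $A^\Delta$ at the start and append $A^\Delta$.

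Each block has $2\Delta$ events. The copies of a port lie in one column if its literal is true. Otherwise they lie in two columns, one for each side of the edge. By Definition 4, a link contributes $\varphi(S)$ if its conjunction is satisfied, and $\varphi(S)+\lambda$ otherwise. The history has cost $B'$ plus twice the number of violated conjunctions. In particular, $\mathrm{OPT}\le K$.

($\ge$) Let $H$ be an optimal history. It has at most $K$ events, so the positions of a column in two leaves differ by at most $K$. We proceed in four steps.

*1. Every anchor contains a pin.* In leaf 1, an anchor has $K+1$ letters $G$, lying in distinct columns. One of these columns has no event, so it is present with letter $G$ at every node. All leaves have their $G$'s at the same positions, and these are more than $K$ apart. Hence this column has the same position in all leaves. Choose one such column in each anchor and call it a *pin*.

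The *segment* of a variable consists of the columns between the two pins around its block. Different segments are disjoint, and a segment has equally many bases in all leaves.

*2. Every segment has at least $2\Delta$ events.* Take leaves $u$ and $v$ on sides 0 and 1 of the variable's edge. Suppose that the segment has fewer than $2\Delta$ events on the path from $u$ to $v$. Insertions and deletions on this path are equally numerous, so there are fewer than $\Delta$ of each. Thus a column of the segment present in both leaves is displaced by less than $\Delta$.

The block of $u$ has $r\ge2\Delta$ disjoint occurrences of the factor $AU$. Follow them along the path. An event destroys at most one of them, by deleting or changing one of its letters, or by inserting a base between them. So one occurrence survives in $v$. But the positions of $AU$ in $V_0$ and in $V_1$ differ by odd multiples of $\Delta$, and anchors contain neither letter. This is a contradiction.

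*3. Inconsistent segments have at least $3\Delta$ events.* Call a port *conserved* if some column contains its copies in two leaves on opposite sides of its variable's edge. Call a variable *inconsistent* if it has conserved ports of both signs. Let $x^+$ and $x^-$ be columns witnessing this. They are distinct, because copies of different ports are more than $K$ positions apart.

Orient the edges on side 0 towards the variable's edge, that edge from side 0 to side 1, and the edges on side 1 away from it. Each indel is then either an insertion or a deletion.

The column $x^+$ is present along the path between its two leaves. It moves $\Delta$ positions to the right while the pins stay fixed. So the segment has at least $\Delta$ insertions to the left of $x^+$ and at least $\Delta$ deletions to its right. Likewise, it has at least $\Delta$ deletions to the left of $x^-$ and at least $\Delta$ insertions to its right.

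If $x^+<x^-$, the two groups of insertions are disjoint. Otherwise the two groups of deletions are disjoint. Either way, there are at least $3\Delta$ events.

*4. The cost of the links.* No column contains copies of two different ports. Hence $\sum\varphi(S_{xy})$ splits into separate contributions of the links. A link with leaf set $S$ contributes the sum of $\varphi$ over a partition of $S$, in which leaves are grouped by the two columns that hold its pair. By Lemma 1(a), this is at least $\varphi(S)$.

If one of its ports is not conserved, each part lies on one side of the edge $f$ of that port's variable. The link then contributes at least $\varphi(S\mid\{f\})=\varphi(S)+\lambda$.

Set a variable to true exactly when it has a conserved positive port. If a literal is false and its variable is not inconsistent, then its ports are not conserved. So every link of a violated conjunction pays its loss, unless it has a port on an inconsistent variable. Such a variable excuses at most $Q$ links, of total loss at most $2Q=\Delta$. By step 3, its segment pays at least $\Delta$ additional events. Therefore $\mathrm{cost}(H)\ge B'+2\,\mathrm{val}(\Phi')$. ∎

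### Proof of Proposition 1

Notation in this proof is independent of the main text.

For a graph $G=(V,E)$, let $\Phi(G)$ contain the conjunction $x_v$ for each vertex $v$. For each edge, oriented as $uv$, let it also contain $\bar x_u$ and $x_u\wedge\bar x_v$. If the true vertices form a set $I$ that spans $e(I)$ edges, then $|I|+|E|-e(I)$ conjunctions are satisfied. The maximum of $|I|-e(I)$ is the independence number $\alpha(G)$, so
$$\mathrm{val}(\Phi(G))=|V|+|E|-\alpha(G).\tag{1}$$

Computing $\alpha$ is NP-hard for planar graphs of maximum degree 3 (Garey and Johnson, 1977). These graphs have two-page layouts computable in polynomial time (Bekos *et al.*, 2016). This proves (a).

For (b), we use four published results. All distances below are relative Hamming distances.

- **PCP theorem** (Arora *et al.*, 1998). For some $\delta>0$, it is NP-hard to distinguish satisfiable 3-CNF formulas from those in which every assignment violates a fraction at least $\delta$ of the clauses.
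- **Low-degree test** (Friedl and Sudan, 1995). There is a constant $c\ge2$ with the following property. Let $|\mathbb F|\ge cd$ and $f:\mathbb F^m\to\mathbb F$. Suppose that the restrictions $t\mapsto f(x+ts)$, for uniform $x$ and $s$, have average distance $\theta\le1/16$ from polynomials of degree at most $d$. Then $f$ is within $2\theta$ of a polynomial of degree at most $d$. In particular, the bound $16\theta$ holds for every $\theta$.
- **Proofs of proximity** (Ben-Sasson *et al.*, 2006; Dinur and Reingold, 2006). For every constant $\gamma>0$, a Boolean circuit can be converted in polynomial time into a list of predicates. Each reads $O(1)$ bits of the input and of an auxiliary proof. Every accepted input has a proof satisfying all the predicates. An input at distance more than $\gamma$ from all accepted inputs violates at least half of them, whatever the proof.
- **Monotone expanders** (Bourgain and Yehudayoff, 2013). There are constants $c_0>0$ and $d_0$ such that, for every large $T$, one can construct in polynomial time $d_0$ strictly increasing partial maps on $[T]$ with the following property. For every $A\subseteq[T]$ with $|A|\le T/2$, the union of the images of $A$ has size at least $(1+c_0)|A|$.

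We follow the usual pattern of encoding, composition and degree reduction, while controlling the shape of the constraints. See Dinur and Meir (2011) for PCPs with another prescribed shape.

A *system* has a set $\Omega$ of *cells*, each holding $b$ Boolean variables, and a list of $T$ *tests*. Test $j$ consists of

- $q$ injective maps $\pi_{j,1},\dots,\pi_{j,q}$ from a common domain $\Omega_j\subseteq\Omega$ to $\Omega$, and
- for each $a\in\Omega_j$, a constraint $(j,a)$ on $q$ variables, the $i$-th of which lies in cell $\pi_{j,i}(a)$.

The arity $q$ is always a constant, and tests of smaller arity are padded. The *defect* of an assignment is the number of violated constraints divided by $T|\Omega|$. A family of systems is *hard* if, for a constant $\delta>0$, it is NP-hard to distinguish satisfiable systems from those in which every assignment has defect at least $\delta$.

A system is *increasing* if $\Omega$ is linearly ordered and all maps are strictly increasing. It is *triangular* if $\Omega=A_1\times\dots\times A_h$ with $A_i=(\mathbb Z/n_i)^{m_i}$, and all maps are permutations of the form
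$$(a_1,\dots,a_h)\longmapsto\bigl(a_1+\sigma_1,\ a_2+\sigma_2(a_1),\ \dots,\ a_h+\sigma_h(a_1,\dots,a_{h-1})\bigr).$$
Its *dimension* is $\sum m_i$. The PCP theorem gives a hard triangular family with a single cell of $n$ variables and one test per clause.

**Step 1: a hard triangular family with $b=O(1)$ and dimension $O(\log n/\log\log n)$.**

We give a transformation that shrinks the cells of a hard triangular family. Choose $m,d\ge1$ with $\binom{m+d-1}{d}\ge b$, and a prime field with $cd\le|\mathbb F|=O(d)$.

The homogeneous polynomials of degree $d$ form a space of functions on $\mathbb F^m$ of dimension $\binom{m+d-1}{d}$. Gaussian elimination finds points $s_1,\dots,s_b$ at which they take arbitrary values. For any polynomial $P$ of degree at most $d$, with degree-$d$ part $P^{(d)}$,
$$\text{the coefficient of }t^d\text{ in }P(x+ts)\text{ is }P^{(d)}(s),\text{ for every }x.\tag{2}$$
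So the value at $s_u$ can be read from any line of direction $s_u$. This is what keeps the tests triangular.

Encode field elements by a Hadamard code, of length at most $2|\mathbb F|$ and distance $1/2$. Identify $R=[T]\times\mathbb F^m$ with a cyclic group. The new set of cells is $R\times\Omega\times\mathbb F^m$. Each new cell holds a string of the length of a codeword, and a proof of proximity.

Let $r=(j,s)$, and let the $i$-th variable of constraint $(j,a)$ have index $u_i$ in its cell. The *view* of $(r,a,x)$ consists of the strings on $q+1$ lines, each parametrized by $t\in\mathbb F$:
$$(r,\ a,\ x+ts)\qquad\text{and}\qquad(r,\ \pi_{j,i}(a),\ x+ts_{u_i})\quad(1\le i\le q).$$
The view is *accepted* if each line encodes a polynomial of degree at most $d$ in $t$, and the coefficients of $t^d$ on the last $q$ lines are bits satisfying constraint $(j,a)$. This is decided by a circuit of size $|\mathbb F|^{O(1)}$ that depends only on $(j,a)$. All predicates that arise are satisfiable, so accepted views exist.

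There are two kinds of tests. We repeat them so that each kind forms half of the list.

- For each $r'\in R$ and each bit position, compare this bit of the strings in $(r,a,x)$ and $(r+r',a,x)$.
- For each index in the list of predicates of the proof of proximity, apply that predicate to the view and the proof of $(r,a,x)$. The lists are padded to equal length by repetition.

For a query of the second kind, the line and the parameter $t$ depend only on $(r,a)$. We supply one map for each of the $q+1$ lines, and let the predicate use the relevant one. The proof is read on the first line with $t=0$. These maps are triangular, and the arity remains constant. The new cells have size $|\mathbb F|^{O(1)}$, and the dimension grows by $m+1$.

*Completeness.* Given a satisfying assignment, choose for each cell $a$ a homogeneous $P_a$ whose values at $s_1,\dots,s_b$ are the bits of $a$. Store the codeword of $P_a(x)$ in $(r,a,x)$. By (2), all views are accepted, so suitable proofs exist.

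*Soundness.* Suppose that a new assignment has defect $\eta$. Each kind of test fails with frequency at most $2\eta$. So the views have average distance at most $\gamma+4\eta$ from acceptance. Also, for some $r_0$, the strings of $(r,a,x)$ and $(r_0,a,x)$ have average distance at most $2\eta$.

Let $f_a(x)$ be the field element whose codeword is nearest to the string of $(r_0,a,x)$. That string is at distance at least $1/4$ from every other codeword. For fixed $r$, each position of the view runs through a permutation of the pairs $(a,x)$. Hence the restrictions of the functions $f_a$ to the $q+1$ lines differ from some accepted tuple of polynomials $(g_0,\dots,g_q)$ by a total distance whose average over $(r,a,x)$ is at most
$$\theta=4(q+1)(\gamma+6\eta).$$

The first line is uniformly random. The low-degree test therefore gives polynomials $P_a$ of degree at most $d$ at average distance at most $16\theta$ from $f_a$. On each of the other $q$ lines, the average distance between $f$ and $P$ is then at most $16\theta$.

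By Markov's inequality, all these distances sum to less than $1/2$, except for a fraction $2(1+16q)\theta$ of the triples $(r,a,x)$. For a non-exceptional triple and $1\le i\le q$, the polynomials $g_i(t)$ and $P_{\pi_{j,i}(a)}(x+ts_{u_i})$ agree at more than $|\mathbb F|/2\ge d$ points, so they are equal.

Give variable $u$ of cell $a$ the value 1 exactly when $P_a^{(d)}(s_u)=1$. By (2), this assignment has defect at most $2(1+16q)\theta$. This is less than $\delta$ when $\gamma$ and $\eta$ are small constants. So the new family is hard.

*Parameters.* The transformation takes time polynomial in the old size and $|\mathbb F|^m$. Apply it twice with
$$m=\lceil\log b/\log\log b\rceil+1,\qquad d=\lceil\log b\rceil^2,$$
padding the cells if $b$ is small. Then $\binom{m+d-1}{d}\ge(d/(m-1))^{m-1}\ge b$ and $|\mathbb F|^m=b^{O(1)}$. The cell size drops to $(\log n)^{O(1)}$, and then to $(\log\log n)^{O(1)}$.

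Apply it a third time with $m=b$ and $d=1$. Now $|\mathbb F|=O(1)$ and $|\mathbb F|^m=n^{o(1)}$, and the cell size becomes constant. The total dimension is $M=O(\log n/\log\log n)$.

**Step 2: a hard increasing family with $b=O(1)$.**

We unroll the cyclic coordinates. For a large constant $C$, let $\ell=CM$ and $L=C^2M^2$. The new cells are the pairs $(a,y)$ with $a\in\Omega$ and $y\in[0,L)^M$. There are polynomially many of them, by the bound on $M$.

Identify $(a,y)$ with the integer vector whose coordinates are $a_i+\nu_iy_i$, where $\nu_i$ is the modulus of coordinate $i$ and $0\le a_i<\nu_i$. Order these vectors lexicographically.

Lift each triangular map $\pi$ by adding its shifts as integers in $[0,\nu_i)$. The lift is strictly increasing, because two vectors receive equal shifts up to and including their first differing coordinate. It sends $(a,y)$ to $(\pi(a),y+e)$, where the carry vector $e\in\{0,1\}^M$ depends only on $\pi$ and $a$.

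Half of the new tests are the lifted tests, with their old predicates. The other half require cells $(a,y)$ and $(a,y+h)$ to be equal, with one test for each $h\in[0,\ell)^M$. All tests are restricted to $y\in[0,L-\ell)^M$, which retains at least half of the cells. A satisfying assignment lifts by ignoring $y$.

Conversely, let $F$ have defect $\eta$. On its domain, each kind of test fails with frequency at most $4\eta$. For any carry $e$, the distributions of $(y,h)$ and $(y+e,h-e)$ are at total variation distance at most $2/C$. Comparing both sides with $F(\pi(a),y+h)$ gives
$$\Pr\bigl[F(\pi(a),y)\ne F(\pi(a),y+e)\bigr]\le8\eta+2/C .$$
So, for random $y$, the old assignment $a\mapsto F(a,y)$ has expected defect at most $4\eta+q(8\eta+2/C)$. This is less than $\delta$ for suitable constants $C$ and $\eta$.

**Step 3: a hard increasing family with $b=O(1)$ and $T=O(1)$.**

We use the replacement product, which preserves monotonicity (Dvir and Wigderson, 2010). Repeat the tests until $T$ is large. Take $[T]\times\Omega$ as the set of cells, in lexicographic order.

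A single test contains all the old constraints, through the increasing maps $(j,a)\mapsto(j,\pi_{j,i}(a))$. For each map $\psi$ of a monotone expander on $[T]$, one more test requires cells $(j,a)$ and $(\psi(j),a)$ to be equal. Satisfiability is preserved.

Conversely, give each old cell $a$ the most frequent content among its $T$ copies. Any other content occupies a set $A$ of at most $T/2$ copies, and at least $c_0|A|$ equalities leaving $A$ are violated. A deviating copy is read by at most $q$ constraints of the first test. Hence the old assignment violates at most $\max(1,q/c_0)$ times as many constraints as the new one. The gap remains constant.

**Step 4: three pages.**

Following Feige *et al.* (1996), form a graph $G$ with a vertex $(a,j,\sigma)$ for each satisfying assignment $\sigma$ of each constraint $(j,a)$. Join two vertices if their assignments are inconsistent. Then $\alpha(G)$ is the maximum number of simultaneously satisfiable constraints. By (1), $\mathrm{val}(\Phi(G))$ is hard to determine within an additive $\Omega(|\Omega|)$.

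Order the $O(|\Omega|)$ vertices lexicographically. If $(a,j,\sigma)$ and $(a',j',\sigma')$ are adjacent, then $a'=\pi_{j',i'}^{-1}(\pi_{j,i}(a))$ for some $i$ and $i'$. So the edges split into $t=O(1)$ classes, each given by a strictly increasing partial map on the vertices. In particular, $G$ has bounded degree. Orient each edge along its map.

Finally, we unravel the graph as in Kannan (1985). Lay out $2t$ consecutive copies of the variables of $\Phi(G)$, alternately in forward and reverse order. Join each variable to its copy in the next layer by a tie whose strength is the degree of $\Phi(G)$. Put the ties between successive layers alternately on pages 1 and 2.

For an edge $uv$ of class $i$, put $x_u\wedge\bar x_v$ on page 3, with $x_u$ in layer $2i-1$ and $x_v$ in layer $2i$. Put the one-variable conjunctions on any copy and any page. An increasing map between oppositely ordered layers gives nested arcs, so this is a three-page layout.

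The ties increase val by a known amount. The degree is bounded, and the number of variables is $N=O(|\Omega|)$. This proves (b). ∎
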